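\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{Improved bounds for singular matrices with entries from arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $k\times k$ matrix with independent real entries, none of which takes any value with probability larger than $p\le 1/2$. Karingula and Lovett conjectured that $M$ is singular with probability at most $p^{ck}$, for an absolute constant $c>0$. We prove this conjecture, by showing that
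$$
\Pr[\det M=z]\le \left(Cp^{1/4}\log(1/p)\right)^k
$$
for every $z\in\RR$, where $C$ is an absolute constant.

For matrices of fixed size we determine the optimal exponent. If $1\le r<m\le k$ and $A\subset\RR$ has size $n$, then the number of $m\times k$ matrices of rank at most $r$ with entries in $A$ is $O(n^{rk+m-r})$, with an additional polylogarithmic factor when $m=k$. Geometric progressions attain this exponent.

As an application, we bound from below the number of vectors in general position that can be found in a grid $A^k$.
\end{abstract}

\section{Introduction}

A basic question in combinatorial geometry is how often a polynomial can vanish on a Cartesian product. We study it for the determinant. Given sets $A_{ij}\subset\RR$, for $1\le i,j\le k$, each of size $n$, what proportion of the matrices in $\prod A_{ij}$ can be singular? The Schwartz--Zippel lemma gives the bound $k/n$, and one expects the correct power of $1/n$ to grow linearly with $k$.

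It is convenient to state the question in probabilistic terms. Call a real random variable $\xi$ {\it $p$-spread} if $\Pr[\xi=a]\le p$ for every $a\in\RR$. Call a random matrix $p$-spread if its entries are independent and $p$-spread; they need not be identically distributed. A uniformly chosen element of $\prod A_{ij}$ is $(1/n)$-spread.

The case where the distribution of the entries is fixed and $k\to\infty$ has a long history. Koml\'os~\cite{Kom} showed that a Bernoulli matrix is singular with probability $o(1)$. Kahn, Koml\'os, and Szemer\'edi~\cite{KKS} obtained an exponential bound, and Tikhomirov~\cite{Tik} found the optimal base. Bourgain, Vu, and Wood~\cite{BVW} proved the bound $(\sqrt p+o(1))^k$ for $p$-spread matrices with entries in a set of bounded size, and Jain, Sah, and Sawhney~\cite{JSS} obtained sharp results for identically distributed entries with a fixed finitely supported law. In these results the error terms depend on the support or on the law. A bound that is uniform in the distributions was given by Hunter, Kwan, and Sauermann. They formulate it for the permanent, and point out that their proof also applies to the determinant.

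\begin{thm}[{\bf Hunter--Kwan--Sauermann~\cite{HKS}}]\label{thm:HKS}
There is an absolute constant $c_0>0$ such that, for every sufficiently large $k$, every $(1/2)$-spread $k\times k$ matrix $M$, and every $z\in\RR$, one has $\Pr[\det M=z]\le e^{-c_0k}$.
\end{thm}

Less is known about the dependence on $p$. For entries that are uniform in $\{-N,\ldots,N\}$, Karingula and Lovett~\cite{KL} bounded the singularity probability by $N^{-ck}$. They conjectured that, for an arbitrary $p$-spread distribution of the entries,
\begin{equation}\label{eq:conj}
\Pr[\det M=0]\le p^{ck},
\end{equation}
where $c>0$ is an absolute constant. Here $p$ has to be kept away from $1$, and we take $p\le1/2$. Indeed, if the entries vanish with probability $p=1-1/k$, then $M$ has a zero row with probability tending to $1$.

For fixed $k$, the problem has been studied as a counting problem. Katznelson~\cite{Kat} counted integer matrices of a given rank. Entries that are values of polynomials were considered by Blomer and Li~\cite{BL} and by Mohammadi, Ostafe, and Shparlinski~\cite{MoOS}, and entries from a multiplicative group of finite rank by Manning, Ostafe, and Shparlinski~\cite{MaOS}. For arbitrary real sets, Shkredov and Shparlinski~\cite{SS} obtained a power saving over the Schwartz--Zippel bound. To the best of our knowledge, no saving that tends to infinity with $k$ was known for arbitrary sets. The following example, a version of which appears in~\cite{MaOS}, limits what can be true.

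\begin{exmp}\label{ex:gp}
Let $A=\{2,2^2,\ldots,2^n\}$ and let $1\le r<m\le k$. Choose $r$ rows of length $k$ with entries in $\{2,\ldots,2^{\lfloor n/2\rfloor}\}$. Add $m-r$ rows, each equal to $2^i$ times the first row for some $1\le i\le n/2$. This gives $\lfloor n/2\rfloor^{rk+m-r}$ matrices of rank at most $r$ with entries in $A$. In particular, for fixed $k$, a proportion $\Omega(n^{-(k-1)})$ of the $k\times k$ matrices over $A$ are singular.
\end{exmp}

\paragraph{Our results.}
Our setup resembles an idea of Jahn and Raz~\cite{JR}, introduced for the $k$-variate Elekes--R\'onyai problem. They expand a polynomial in one distinguished variable and consider the {\it coefficient map}, which sends the other variables to the coefficients of this expansion. The rank of this map is the dimension of the resulting family of curves. The incidence bound of Sharir and Zahl~\cite{ShZ} for families of that dimension then yields an exponent that improves with the rank.

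The determinant is linear in each entry, so its rank with respect to a single variable is at most $2$. We distinguish a whole row $x$, and write
$$
\det(X_1,\ldots,X_{k-1},x)=T(X_1,\ldots,X_{k-1})\cdot x.
$$
The coefficient map $T$, given by the cofactors, has rank $k$, and the hyperplanes $T^\perp$ form a $(k-1)$-dimensional family. Singular matrices correspond to incidences between these hyperplanes and the points of a grid. In~\cite{JR} the surplus variables can be fixed, so that each curve arises a bounded number of times. This is not possible when counting zeros. We keep the multiplicities instead, and prove weighted incidence bounds whose savings grow linearly with the dimension of the family.

Our main result is the following. All logarithms are to base $2$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $k\ge1$, let $0<p\le1/2$, and let $M$ be a $p$-spread $k\times k$ matrix. Then, for every $z\in\RR$,
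$$
\Pr[\det M=z]\le\left(Cp^{1/4}\log(1/p)\right)^k.
$$
\end{thm}

This gives \eqref{eq:conj}, with $c=1/5$, whenever $p$ is below an absolute constant. The remaining values of $p$ are covered by Theorem~\ref{thm:HKS}, which we use for no other purpose.

\begin{cor}\label{cor:conj}
There is an absolute constant $c>0$ such that $\Pr[\det M=z]\le p^{ck}$, for all $k,p,M,z$ as in Theorem~\ref{thm:main}.
\end{cor}

We do not expect the exponent $1/4$ to be optimal, and for a fixed finite set of values and $k\to\infty$ the bound of~\cite{BVW} is stronger. When the size of the matrix is fixed, we obtain the optimal exponent for every rank.

\begin{thm}\label{thm:rank}
Let $1\le r<m\le k$, and let $A_{ij}\subset\RR$, for $1\le i\le m$ and $1\le j\le k$, be sets of size $n\ge2$. The number of matrices of rank at most $r$ in $\prod A_{ij}$ is
\begin{align*}
&O\left(n^{rk+m-r}\right)&&\text{if $m<k$,}\\
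&O\left(n^{rk+m-r}(\log n)^{(r-1)(k+1)}\right)&&\text{if $m=k$,}
\end{align*}
where the implied constants depend only on $k$.
\end{thm}

By Example~\ref{ex:gp}, the first bound is tight, and the second is tight up to the logarithmic factor. In particular, the largest possible proportion of singular $k\times k$ matrices is $n^{-(k-1)+o(1)}$. The exponent $k-1$ is exactly the dimension of our family of hyperplanes.

We end with a geometric application. For $A\subset\RR$, let $g_k(A)$ denote the largest size of a subset of $A^k$ in which every $k$ vectors are linearly independent. Equivalently, $g_k(A)$ is the largest length of a real MDS code of dimension $k$ that has a generator matrix with entries in $A$. For intervals of integers this quantity was considered in~\cite{KL}.

\begin{thm}\label{thm:app}
Let $k\ge2$ and let $A\subset\RR$ be a set of size $n\ge2$. Then:\\
(i) $g_k(A)=\Omega\left(kn^{1/4}/\log n\right)$, with an absolute implied constant.\\
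(ii) $g_k(A)=\Omega\left(n/(\log n)^k\right)$, with an implied constant that depends on $k$. For geometric progressions this is tight up to the logarithmic factor.
\end{thm}

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} contains two incidence lemmas. In Section~\ref{sec:special} we prove Theorem~\ref{thm:main} for entries that are uniform on finite sets, and in Section~\ref{sec:main} we deduce the general case and Corollary~\ref{cor:conj}. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:app} in Section~\ref{sec:app}.

\section{Incidences between points and flats}\label{sec:pre}

By a subspace we always mean a linear subspace. In this section and the next, random vectors and random subspaces take finitely many values, and $Y'$ denotes an independent copy of a random variable $Y$.

Let $X_1,\ldots,X_r$ be independent random vectors in $\RR^k$. The {\it multiplicity} of an $r$-dimensional subspace $V$ is
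$$
\beta(V):=\Pr[\spn(X_1,\ldots,X_r)=V].
$$
For $r=k-1$, this is the probability that the coefficient map $T$ produces the hyperplane $V$. Our first lemma bounds the total multiplicity of a family whose members can be generated in a more efficient way. It is a form of the row exchange argument of Kahn, Koml\'os, and Szemer\'edi~\cite{KKS}; see also Tao and Vu~\cite{TV}.

\begin{lem}\label{lem:exchange}
Let $\rho,\Lambda>0$, and let $\mathcal V$ be a family of $r$-dimensional subspaces with $\Pr[X_i\in V]\le\rho$ for all $i$ and all $V\in\mathcal V$. Suppose that there is a random subspace $\LL$ such that
$$
\EE\left[\rho^{-\dim\LL}\one_{\LL\subseteq V}\right]\ge\Lambda\quad\text{for every $V\in\mathcal V$.}
$$
Then $\sum_{V\in\mathcal V}\beta(V)\le2^r/\Lambda$.
\end{lem}

\begin{proof}
Fix a subspace $L$ of dimension $e\le r$. If $L\subseteq V$ and $X_1,\ldots,X_r$ span $V$, then there is a set $J$ of $r-e$ indices such that $L+\spn(X_j:j\in J)=V$, and the other $e$ vectors lie in $V$. By independence,
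$$
\sum_{V\in\mathcal V,\ V\supseteq L}\beta(V)\le\sum_J\sum_{V\in\mathcal V}\Pr[L+\spn(X_j:j\in J)=V]\,\rho^e\le2^r\rho^e.
$$
Multiplying by $\rho^{-e}$ and averaging over $L=\LL$ gives the lemma.
\end{proof}

The second lemma is a weighted bound of Szemer\'edi--Trotter type~\cite{ST} for Cartesian products. The method of proof, counting pairs of points that share a cell of a product partition, is the one used by Solymosi and Vu~\cite{SV} and by Solymosi and Zahl~\cite{SoZ}.

\begin{lem}\label{lem:slopes}
Let $Y$ be a random vector in a finite-dimensional real vector space $E$, and let $\xi$ be independent of $Y$ and uniform on a set of $n$ real numbers. Let $t\ge8$ and $\gamma\ge t\Pr[Y=Y']/n$. Then the set
$$
U:=\{u\in E\mid\Pr[Y-Y'=(\xi-\xi')u]\ge\gamma\}
$$
has at most $1+128/(\gamma t)$ elements.
\end{lem}

\begin{proof}
The points $Z=(\xi,Y)$ and $Z'=(\xi',Y')$ coincide with probability at most $\gamma/t<\gamma$. Hence every $u\in U$ is a value of $(Y-Y')/(\xi-\xi')$, and $U$ is finite. Apply a linear functional that is injective on the support of $Y$ and on $U$. This preserves $\Pr[Y=Y']$ and does not decrease the probabilities in the definition of $U$. So we may assume that $E=\RR$.

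Put $D=\lfloor t/8\rfloor\ge t/16$. Cutting at the quantiles of $Y$, we partition $\RR$ into at most $D-1$ points and at most $D$ open intervals, each interval containing $Y$ with probability at most $1/D$. Do the same for $\xi$, and call the products of the parts {\it cells}. Let $\mathcal E$ be the event that $Z$ and $Z'$ lie in the same cell and differ in both coordinates. Then
$$
\Pr[\mathcal E]\le D^{-2}.
$$

Let $u\in U\setminus\{0\}$. A line of slope $u$ meets fewer than $4D$ cells. Summing over the lines $\lambda$ of slope $u$ and the cells $\tau$, and using the Cauchy--Schwarz inequality, we get
$$
\sum_\lambda\sum_\tau\Pr[Z\in\lambda\cap\tau]^2\ge\frac1{4D}\sum_\lambda\Pr[Z\in\lambda]^2\ge\frac{\gamma}{4D}.
$$
The left-hand side is the probability that $Z$ and $Z'$ share a cell and a line of slope $u$. The event $Z=Z'$ contributes at most $\gamma/t\le\gamma/(8D)$ to it. Thus, with probability at least $\gamma/(8D)$, the event $\mathcal E$ holds and the line through $Z,Z'$ has slope $u$. These events are disjoint for distinct $u$, so
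$$
|U\setminus\{0\}|\le\frac{8}{\gamma D}\le\frac{128}{\gamma t},
$$
as required.
\end{proof}

\section{A special case}\label{sec:special}

We first treat matrices that are chosen uniformly from a grid.

\begin{prop}\label{prop:grid}
There is an absolute constant $C_1$ such that the following holds. Let $A_{ij}\subset\RR$, for $1\le i,j\le k$, be sets of size $n\ge2$, and let $M$ be uniform in $\prod A_{ij}$. Then, for every $z\in\RR$,
$$
\Pr[\det M=z]\le\left(C_1n^{-1/4}\log n\right)^k.
$$
\end{prop}

The random subspace needed for Lemma~\ref{lem:exchange} is supplied by the next lemma. It is essential that $\LL$ does not depend on $H$.

\begin{lem}\label{lem:subspace}
Let $X$ be uniform in $A_1\times\cdots\times A_s\subset\RR^s$, where $s\ge 1$ and each $A_j$ has size $n\ge8$, and let $0<\rho\le1/n$. There is a random subspace $\LL$ of $\RR^s$ such that every subspace $H\subseteq\RR^s$ with $\Pr[X-X'\in H]\ge\rho/2$ satisfies
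$$
\EE\left[\rho^{-\dim\LL}\one_{\LL\subseteq H}\right]\ge\frac{\rho\,n^{(s+1)/2}}{(C_2\log n)^s},
$$
where $C_2\ge1$ is an absolute constant.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
We may assume that $k\ge2$ and $n\ge8$, since otherwise the bound is trivial for large $C_1$. Let $X_1,\ldots,X_k$ be the rows of $M$. Each row lies in any given proper affine subspace with probability at most $1/n$.

Let $\mathcal E_i$ be the event that $\det M=z$ and the rows other than $X_i$ are linearly independent. We have
\begin{equation}\label{eq:corank}
\Pr[\det M=z]\le2^k\sum_{i=1}^k\Pr[\mathcal E_i].
\end{equation}
For $z\ne0$ this is clear. For $z=0$, condition on rows $X_1,\ldots,X_i$ for which $X_i$ is the first row that lies in the span of its predecessors. Each later row avoids the span of its predecessors with probability at least $1/2$, so $\mathcal E_i$ has conditional probability at least $2^{-k}$. Summing over $i$ gives \eqref{eq:corank}.

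Up to reordering the rows and changing the sign of $z$, it suffices to bound $\Pr[\mathcal E_k]$. Let $\beta$ be the multiplicity defined by $X_1,\ldots,X_{k-1}$. For a hyperplane $V$ through the origin put
$$
\rho(V):=\max_{1\le i\le k}\ \max_{b\in\RR^k}\Pr[X_i\in V+b],
$$
so that $n^{-k}\le\rho(V)\le1/n$. If $X_1,\ldots,X_{k-1}$ span $V$, then the equation $T(X_1,\ldots,X_{k-1})\cdot X_k=z$ confines $X_k$ to a translate of $V$. Therefore
\begin{equation}\label{eq:incidences}
\Pr[\mathcal E_k]\le\sum_V\beta(V)\rho(V).
\end{equation}

Split $\{1,\ldots,k\}$ into sets $I_1,I_2$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Write $X_{i,I}$ for the projection of $X_i$ to the coordinate subspace $\RR^I$. Given $V$, let $i,b$ attain the maximum in the definition of $\rho(V)$, and let $f_1,f_2$ be the probability mass functions of the images of $X_{i,I_1},X_{i,I_2}$ in $\RR^k/V$. Then
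$$
\rho(V)=\sum_{y\in\RR^k/V}f_1(y)f_2(b-y)\le\|f_1\|_2\|f_2\|_2.
$$
Hence, for some $I\in\{I_1,I_2\}$,
$$
\Pr\left[X_{i,I}-X'_{i,I}\in V\cap\RR^I\right]\ge\rho(V).
$$
Assign to $V$ the triple $(i,I,\rho)$, where $\rho=2^{-a}/n$ for an integer $a\ge0$, and $\rho/2<\rho(V)\le\rho$. There are at most $2k^2\log n$ triples.

Let $\mathcal V$ be the family of hyperplanes with a given triple, and put $s=|I|$, so that $(k-1)/2\le s\le k-1$. Apply Lemma~\ref{lem:subspace} to $X_{i,I}$, and use the resulting random subspace of $\RR^I$ in Lemma~\ref{lem:exchange}. This gives
$$
\sum_{V\in\mathcal V}\beta(V)\rho(V)\le\rho\cdot\frac{2^k(C_2\log n)^s}{\rho\,n^{(s+1)/2}}\le2^k(C_2\log n)^{k-1}n^{-k/4}.
$$
Together with \eqref{eq:corank} and \eqref{eq:incidences}, we obtain
$$
\Pr[\det M=z]\le2k^3\,4^k(C_2\log n)^kn^{-k/4},
$$
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
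Identify $\RR^j$ with the span of the first $j$ standard basis vectors ${\bf e}_1,\ldots,{\bf e}_j$ of $\RR^s$, and let $W_j$ be the projection of $X-X'$ to $\RR^j$.

For a subspace $L\subseteq\RR^{j-1}$ and for $8\le t\le n$, let $\mathcal U_j(L,t)$ be the set of subspaces of the form $K=L+\spn({\bf e}_j+u)$, with $u\in\RR^{j-1}$, that satisfy
$$
\Pr[W_j\in K]\ge\max\left\{\rho/4,\ t\Pr[W_j\in L]\right\}.
$$
Let $Y$ be the image in $\RR^{j-1}/L$ of the first $j-1$ coordinates of $X$, and let $\xi$ be the $j$th coordinate. The subspace $K$ depends only on $u$ modulo $L$, and $W_j\in K$ if and only if $Y-Y'=(\xi-\xi')u$ in $\RR^{j-1}/L$. Also, $\Pr[W_j\in L]=\Pr[Y=Y']/n$. Since $\rho t\le1$, Lemma~\ref{lem:slopes} gives
\begin{equation}\label{eq:list}
|\mathcal U_j(L,t)|\le1+\frac{512}{\rho t}\le\frac{513}{\rho t}.
\end{equation}

We construct random subspaces $\{0\}=\LL_0\subseteq\LL_1\subseteq\cdots\subseteq\LL_s=\LL$, with $\LL_j\subseteq\RR^j$. Given $\LL_{j-1}$, we perform one of the following two steps, each with probability $1/2$.
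\begin{itemize}
\item[(a)] Choose an integer $h\ge0$ with probability $2^{-h-1}$, and let $\LL_j$ be the span of $\LL_{j-1}$ and of $h$ independent copies of $W_j$.
\item[(b)] Choose $t$ uniformly among the powers of $2$ in $[8,n]$, and choose $\LL_j$ uniformly from $\mathcal U_j(\LL_{j-1},t)$. If this set is empty, put $\LL_j=\LL_{j-1}$.
\end{itemize}

Now fix $H$ as in the statement, and put
$$
\gamma_j:=\Pr[W_j\in H],\qquad t_j:=n\gamma_j/\gamma_{j-1}.
$$
By the Cauchy--Schwarz inequality, the most likely value of a difference of two independent copies of a random vector is $0$. Applying this in $\RR^s/H$, after conditioning on the $j$th coordinate of $W_j$, shows that $\gamma_j\le\gamma_{j-1}$. As $\gamma_0=1$, we conclude that
\begin{equation}\label{eq:telescoping}
\gamma_j\ge\rho/2,\qquad t_j\le n,\qquad t_1\cdots t_s=n^s\gamma_s\ge n^s\rho/2.
\end{equation}
Call a subspace $L$ {\it $j$-good} if $L\subseteq H\cap\RR^j$ and $\Pr[W_j\in L]\ge\gamma_j/2$. Thus $\LL_0$ is $0$-good. Put $d_j=\dim\LL_j-\dim\LL_{j-1}$, and define
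$$
F_j:=\begin{cases}
0&\text{if $\LL_j$ is not $j$-good,}\\
(8/\rho)^{d_j}&\text{if $\LL_j$ is $j$-good and $d_j\le1$,}\\
n\,(8/\rho)^{d_j}&\text{if $\LL_j$ is $j$-good and $d_j\ge2$.}
\end{cases}
$$

\begin{clm}\label{clm:step}
If $L$ is $(j-1)$-good, then
$$
\EE[F_j\mid\LL_{j-1}=L]\ge\frac{t_j}{513\log n}.
$$
\end{clm}

\begin{proof}
We first estimate the contribution of step (a). Let $w_1,w_2,\ldots$ be independent copies of $W_j$, and put $K_h=L+\spn(w_1,\ldots,w_h)$. Let $\mathcal B_h$ be the event that, for each $1\le i\le h$, the subspace $K_{i-1}$ is not $j$-good and $w_i\in H\setminus K_{i-1}$. On this event $K_h\subseteq H\cap\RR^j$ and $\dim K_h=\dim L+h$. Let $q_h$ be the probability that $\mathcal B_h$ holds and $K_h$ is $j$-good.

If $\mathcal B_h$ holds and $K_h$ is not $j$-good, then $w_{h+1}\in H\setminus K_h$ with probability at least $\gamma_j/2\ge\rho/4$. Hence
$$
\Pr[\mathcal B_h]\le q_h+(4/\rho)\Pr[\mathcal B_{h+1}].
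$$
Since $\Pr[\mathcal B_0]=1$ and $\Pr[\mathcal B_{s+1}]=0$, it follows that $\sum_h(4/\rho)^hq_h\ge1$. Step (a) is performed with a given $h$ with probability $2^{-h-2}$, so
\begin{equation}\label{eq:stepa}
\EE\left[(8/\rho)^{d_j}\one_{\LL_j\text{ is $j$-good}}\ \middle|\ \LL_{j-1}=L\right]\ge\sum_h2^{-h-2}(8/\rho)^hq_h\ge\frac14.
\end{equation}

This proves the claim if $t_j\le32$. It also proves the claim if every $j$-good subspace that contains $L$ has dimension at least $\dim L+2$, because then the conditional expectation of $F_j$ is at least $n/4\ge t_j/4$.

In the remaining case, $t_j>32$ and there is a $j$-good subspace $K\supseteq L$ with $\dim K\le\dim L+1$. We have
$$
\Pr[W_j\in L]\le\Pr[W_j\in H\cap\RR^{j-1}]=\frac{\gamma_{j-1}}n=\frac{\gamma_j}{t_j}\le\frac2{t_j}\Pr[W_j\in K].
$$
In particular, $K$ is not contained in $\RR^{j-1}$, and so it has the form $L+\spn({\bf e}_j+u)$. Let $t$ be the power of $2$ with $t_j/4<t\le t_j/2$. Then $8\le t\le n$. The last display and the bound $\Pr[W_j\in K]\ge\rho/4$ show that $K\in\mathcal U_j(L,t)$. By \eqref{eq:list}, step (b) contributes at least
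$$
\frac12\cdot\frac1{\log n}\cdot\frac{\rho t}{513}\cdot\frac8\rho\ge\frac{t_j}{513\log n}.
$$
This proves Claim~\ref{clm:step}.
\end{proof}

Applying the claim for $j=s,\ldots,1$ and using \eqref{eq:telescoping}, we get
\begin{equation}\label{eq:product}
\EE[F_1\cdots F_s]\ge\frac{\rho\,n^s}{2(513\log n)^s}.
\end{equation}
Suppose that $F_1\cdots F_s\ne0$, so that each $\LL_j$ is $j$-good. If $H\ne\RR^s$, then $\sum d_j\le s-1$. If $H=\RR^s$, then $\{0\}$ is not $1$-good, so $d_1=1$ and $\sum_{j\ge2}d_j\le s-1$. In both cases at most $(s-1)/2$ indices have $d_j\ge2$. Therefore
$$
F_1\cdots F_s\le8^sn^{(s-1)/2}\rho^{-\dim\LL}\one_{\LL\subseteq H}.
$$
Combined with \eqref{eq:product}, this proves Lemma~\ref{lem:subspace}, with $C_2=16\cdot513$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The passage from grids to arbitrary distributions rests on the following standard observation.

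\begin{lem}\label{lem:mixture}
Let $n$ be a positive integer and let $\xi$ be $(1/n)$-spread. There is a random set $A\subset\RR$, almost surely of size $n$, such that a uniformly chosen element of $A$ has the same distribution as $\xi$.
\end{lem}

\begin{proof}
Let $q:(0,1)\to\RR$ be the quantile function of $\xi$, let $\theta$ be uniform in $(0,1)$, and put
$$
A=\{q((\theta+j)/n)\mid0\le j<n\}.
$$
If $j$ is chosen uniformly, then $(\theta+j)/n$ is uniform in $(0,1)$, and its image under $q$ is distributed as $\xi$. The level sets of $q$ are intervals of length at most $1/n$. So $q(u)=q(u+1/n)$ only if $u$ is the left endpoint of a level set of length exactly $1/n$, and there are finitely many such $u$. As $q$ is monotone, $|A|=n$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=\lfloor1/p\rfloor$, so that $n\ge2$ and $n\ge1/(2p)$. Apply Lemma~\ref{lem:mixture} independently to each entry of $M$, and condition on the resulting sets $A_{ij}$. The matrix is then uniform in $\prod A_{ij}$. By Proposition~\ref{prop:grid},
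$$
\Pr[\det M=z]\le\left(C_1n^{-1/4}\log n\right)^k\le\left(2C_1p^{1/4}\log(1/p)\right)^k,
$$
as asserted.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Choose $0<p_0<1/2$ such that $Cp^{1/4}\log(1/p)\le p^{1/5}$ for all $p\le p_0$. For such $p$, the assertion follows from Theorem~\ref{thm:main}.

Let $p_0<p\le1/2$. Each row avoids any given proper affine subspace with probability at least $1/2$. So, with probability at least $2^{-k}$, the first $k-1$ rows are independent and $\det M\ne z$. Using this for bounded $k$, and Theorem~\ref{thm:HKS} for large $k$, we get $\Pr[\det M=z]\le2^{-c_1k}$ for all $k$, with an absolute constant $c_1>0$. This is at most $p^{ck}$ when $c\le c_1/\log(1/p_0)$.
\end{proof}

\section{Counting matrices of rank $r$}\label{sec:rank}

We now turn to Theorem~\ref{thm:rank}. We again use Lemma~\ref{lem:exchange}, this time with a subspace spanned by nearby points of the grid, in the spirit of~\cite{SV}. Nearby points of a subspace may fail to span it, so we record the scales at which their span drops in dimension. The notion of degeneracy that we use for this is similar to that of Elekes and T\'oth~\cite{ET}. In this section implied constants depend on $k$.

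\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The sets $A_{ij}$ have a common superset whose size is a power of $2$ and is at most $2k^2n$. We may thus assume that they are all equal to a set $A$ of size $n=2^h$, with $h\ge1$. The asserted bound increases with $r$, and at most one matrix has rank $0$, so it suffices to count the matrices of rank exactly $r$.

Put $G=A^k$. Let $\mathcal V$ be the family of $r$-dimensional subspaces spanned by points of $G$, let $\beta$ be the multiplicity defined by $r$ independent uniform points of $G$, and put $\sigma(V)=|V\cap G|/n^k$. A matrix of rank $r$ has $r$ rows that span some $V\in\mathcal V$, and its other rows lie in $V$. So the number of such matrices is at most
\begin{equation}\label{eq:R}
\binom mr n^{mk}R,\qquad\text{where}\quad R:=\sum_{V\in\mathcal V}\beta(V)\sigma(V)^{m-r}.
\end{equation}

For $0\le l\le h$, split $A$ into $2^l$ equal blocks of consecutive elements. A product of $k$ such blocks is a {\it box of level $l$}. It has $2^{-kl}n^k$ points. Any two boxes are nested or disjoint, and the boxes of level $h$ are single points. We will use the following fact.
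\begin{itemize}
\item[$(*)$] Let $l\le l'$. A subspace of dimension at most $j$ meets $O(2^{j(l'-l)})$ of the boxes of level $l'$ that lie in a given box of level $l$.
\end{itemize}
Indeed, these boxes are separated from each other by fewer than $k2^{l'-l}$ axis-parallel hyperplanes that avoid $G$. A subspace that meets $G$ is contained in none of these hyperplanes, and $N$ hyperplanes cut a space of dimension at most $j$ into at most $(N+1)^j$ open regions.

A {\it profile} is a sequence $\ell$ of integers $h=l_1\ge l_2\ge\cdots\ge l_{r+1}=0$. Given a profile, let $e$ be the largest index with $l_e>0$, and put
$$
a_i:=\sum_{j=i}^r(k-j)(l_j-l_{j+1}),\qquad1\le i\le r.
$$
Note that $a_i=0$ for $i>e$. Choose $x_1$ uniformly in $G$. Then, independently for $2\le i\le e$, choose $x_i$ uniformly in the box of level $l_i-1$ that contains $x_1$. Let
$$
\LL_\ell:=\spn(x_1,\ldots,x_e).
$$
We also fix positive weights $w_\ell$ with $\sum_\ell w_\ell\le1$, to be specified at the end.

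\begin{clm}\label{clm:profile}
For every $V\in\mathcal V$ there is a profile $\ell$ such that
\begin{align}
\sigma(V)&=O\left(w_\ell^{-1}2^{-a_1}\right),\label{eq:size}\\
\Pr[\LL_\ell\subseteq V\text{ and }\dim\LL_\ell=e]&=\Omega\left((w_\ell\,\sigma(V))^e\,2^{a_2+\cdots+a_r}\right).\label{eq:gain}
\end{align}
\end{clm}

\begin{proof}
Put $S_r=(V\cap G)\setminus\{0\}$ and $\mathcal Q_{r+1}=\{G\}$. We construct sets $S_r\supseteq\cdots\supseteq S_1$ and families $\mathcal Q_{r+1},\ldots,\mathcal Q_2$ of disjoint boxes with the following property: the family $\mathcal Q_{j+1}$ covers $S_j$, and for each $Q\in\mathcal Q_{j+1}$ the set $S_j\cap Q$ lies in a subspace of dimension at most $j$.

Suppose that $S_j$ and $\mathcal Q_{j+1}$ are given, with $j\ge2$. Call a box $Q$ {\it $j$-degenerate} if it is contained in a member of $\mathcal Q_{j+1}$, it meets $S_j$, and at least half of $S_j\cap Q$ lies in a subspace of dimension at most $j-1$. Every point of $S_j$ is a $j$-degenerate box. Let $\mathcal Q_j$ be the family of maximal $j$-degenerate boxes. For each $Q\in\mathcal Q_j$ choose such a subspace, and keep the points of $S_j\cap Q$ that lie in it. The points kept form $S_{j-1}$. As $|S_{j-1}|\ge|S_j|/2$, we end with
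$$
|S_1|\ge2^{-r}\sigma(V)n^k.
$$

For $x\in S_1$, let $Q_j(x)$ be the member of $\mathcal Q_j$ that contains $x$, and put $Q_1(x)=\{x\}$. The levels of $Q_1(x)\subseteq\cdots\subseteq Q_{r+1}(x)$ form a profile. Since $\sum w_\ell\le1$, there is a profile $\ell$ such that the set $S$ of points of $S_1$ with this profile satisfies
\begin{equation}\label{eq:S}
|S|\ge w_\ell|S_1|\ge2^{-r}w_\ell\,\sigma(V)n^k.
\end{equation}
Let $N_i$ be the number of distinct boxes $Q_i(x)$ with $x\in S$. We have $N_{r+1}=1$, and $(*)$ gives $N_j=O(2^{j(l_j-l_{j+1})}N_{j+1})$. Hence
\begin{equation}\label{eq:N}
N_i=O\left(2^{kl_i-a_i}\right),\qquad1\le i\le r.
\end{equation}
As $N_1=|S|$ and $2^{kl_1}=n^k$, the bound \eqref{eq:size} follows from \eqref{eq:S} and \eqref{eq:N}.

To prove \eqref{eq:gain}, call $x\in S$ {\it typical} if $|S\cap Q_i(x)|\ge|S|/(2rN_i)$ for all $1\le i\le r$. At least half of the points of $S$ are typical. So $x_1$ is a typical point of $S$, and in particular a nonzero vector in $V$, with probability $\Omega(w_\ell\,\sigma(V))$.

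Fix a typical $x_1$, let $2\le i\le e$, and condition on $x_2,\ldots,x_{i-1}$. Let $P$ be the box of level $l_i-1$ that contains $x_1$, and let $j\ge i$ be the largest index with $l_j=l_i$. Then $j\le r$ and $l_{j+1}<l_j$, so
$$
Q_i(x_1)=Q_j(x_1)\subsetneq P\subseteq Q_{j+1}(x_1).
$$
By the maximality of $Q_j(x_1)$, the box $P$ is not $j$-degenerate. Since $i-1\le j-1$, more than half of the points of $S_j\cap P$ lie outside $\spn(x_1,\ldots,x_{i-1})$. Moreover, $S_j\cap P$ contains $S\cap Q_i(x_1)$. Thus the conditional probability that $x_i\in V\setminus\spn(x_1,\ldots,x_{i-1})$ is at least
$$
\frac{|S|}{4rN_i}\cdot\frac{2^{k(l_i-1)}}{n^k}=\Omega\left(w_\ell\,\sigma(V)2^{a_i}\right),
$$
by \eqref{eq:S} and \eqref{eq:N}. Multiplying these bounds gives \eqref{eq:gain}, and proves Claim~\ref{clm:profile}.
\end{proof}

Assign to each $V\in\mathcal V$ a profile $\ell$ as in the claim, and the integer power $\rho$ of $2$ with $\rho/2<\sigma(V)\le\rho$. By \eqref{eq:gain} and Lemma~\ref{lem:exchange}, the subspaces with given $\ell$ and $\rho$ have total multiplicity
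$$
O\left(w_\ell^{-r}2^{-(a_2+\cdots+a_r)}\right).
$$
Multiply this by $\rho^{m-r}$ and sum over $\rho$. The sum is geometric, and \eqref{eq:size} bounds its largest term. We obtain
$$
R=O\left(\sum_\ell w_\ell^{-m}\,2^{-(m-r)a_1-(a_2+\cdots+a_r)}\right).
$$
By the definition of the $a_i$,
$$
(m-r)a_1+a_2+\cdots+a_r=\sum_{j=1}^r\varphi(j)(l_j-l_{j+1}),\qquad\text{where}\quad\varphi(j):=(m-r+j-1)(k-j).
$$
For $2\le j\le r$ we have
$$
\varphi(j)-\varphi(1)=(j-1)(k-m+r-j)\ge k-m.
$$
So the last sum is at least $\varphi(1)h+(k-m)l_2$, and therefore
\begin{equation}\label{eq:final}
R=O\left(n^{-(m-r)(k-1)}\sum_\ell w_\ell^{-m}\,2^{-(k-m)l_2}\right).
\end{equation}

It remains to choose the weights. If $m=k$, take $w_\ell=(h+1)^{-(r-1)}$. There are at most $(h+1)^{r-1}$ profiles, so the sum in \eqref{eq:final} is $O((\log n)^{(r-1)(k+1)})$. If $m<k$, take $w_\ell=\eta\,2^{-l_2/(2m)}$. At most $(l_2+1)^r$ profiles have a given value of $l_2$. Hence $\sum w_\ell\le1$ for a suitable $\eta=\eta(k)>0$, and the sum in \eqref{eq:final} is $O(1)$. Since
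$$
mk-(m-r)(k-1)=rk+m-r,
$$
the theorem follows from \eqref{eq:R}.
\end{proof}

By Lemma~\ref{lem:mixture}, Theorem~\ref{thm:rank} extends to arbitrary distributions. In particular, for fixed $k\ge2$ and for $p\le1/2$, a $p$-spread $k\times k$ matrix is singular with probability $O\left(p^{k-1}(\log(1/p))^{(k-2)(k+1)}\right)$.

\section{Vectors in general position in a grid in $\RR^k$}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
The grid $A^k$ spans $\RR^k$, so $g_k(A)\ge k$. We may therefore assume, in each part, that the integer $N$ chosen below is at least $2k$. Choose $N$ independent uniform vectors in $A^k$, and call a set of $k$ indices {\it bad} if the corresponding vectors are linearly dependent. Note that if a list of at least $k$ vectors has no bad set, then its members are distinct.

(i) By Proposition~\ref{prop:grid}, the expected number of bad sets is at most
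$$
\binom Nk\left(C_1n^{-1/4}\log n\right)^k\le\left(\frac{3C_1N\log n}{kn^{1/4}}\right)^k.
$$
For $N=\lfloor kn^{1/4}/(4C_1\log n)\rfloor$ this is less than $1$, and so $g_k(A)\ge N$.

(ii) By Theorem~\ref{thm:rank}, a given set is bad with probability at most
$$
\delta:=C_kn^{-(k-1)}(\log n)^{(k-2)(k+1)},
$$
where $C_k$ depends only on $k$. Take $N=\lfloor(2\delta)^{-1/(k-1)}\rfloor$. The expected number of bad sets is at most $N^k\delta\le N/2$. Fix an outcome with at most $N/2$ bad sets, and delete one vector from each of them. Since $(k-2)(k+1)\le k(k-1)$, we get
$$
g_k(A)\ge N/2=\Omega\left(n/(\log n)^k\right).
$$

Finally, let $A$ be a geometric progression. The ratio of the first two coordinates takes at most $2n-1$ values on $A^k$, so $A^k$ is covered by $2n-1$ hyperplanes through the origin. Any $k$ vectors in one such hyperplane are dependent, and thus $g_k(A)\le(k-1)(2n-1)$.
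\end{proof}

\end{document}
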